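\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\silt}{silt}
\DeclareMathOperator{\md}{mod}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\lp}{{}^{\perp}}
\newcommand{\rs}{\langle s\rangle}

\title[Cambrian Orders of Artin Monoids and Silting Posets]{On the Topology of the Cambrian Orders of Artin Monoids and of Silting Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The closed intervals of a Cambrian semilattice are known to be EL-shellable, and even trim. We extend this result to two larger posets. First, every closed interval in the poset of $\gamma$-sortable elements of an arbitrary Artin monoid is a trim lattice, which we describe explicitly in terms of the Euler form. Second, every finite closed interval in the silting poset of a piecewise hereditary algebra is a trim lattice. In both posets every open interval, finite or not, is contractible or spherical, and we determine which case occurs.
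\end{abstract}

\maketitle

\section{Introduction}
Let $W$ be a Coxeter group and let $\gamma$ be a Coxeter element. In \cite{RS}, Nathan Reading and David Speyer defined the Cambrian semilattice $C_\gamma$ by restricting the weak order to the $\gamma$-sortable elements. Myrto Kallipoliti and Henri M\"uhle proved in \cite{KM} that its closed intervals are EL-shellable, and that its open intervals are contractible or spherical. For finite $W$, Vincent Pilaud and Christian Stump obtained these facts from subword complexes \cite{PS}. M\"uhle later showed in \cite{Mu} that the closed intervals are \emph{trim}, a stronger property introduced by Hugh Thomas \cite{Th}. For finite Weyl groups this had been proved by Colin Ingalls and Thomas \cite{IT}.

The semilattice $C_\gamma$ is an order ideal in a much larger poset. For finite $W$, Stump, Thomas and Nathan Williams lifted sortability to the Artin monoid \cite{STW}. The sortable divisors of the $m$-th power of the longest element form their $m$-Cambrian lattice. The definition makes sense in every Artin monoid, and we call the resulting poset the \emph{Cambrian order} $C^+_\gamma$. Our first main result is the following.

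\begin{theorem}\label{thm:artin}
For every (possibly infinite) Coxeter group $W$ and every Coxeter element $\gamma$, each closed interval of $C^+_\gamma$ is a trim lattice. In particular, it is EL-shellable.
\end{theorem}

The intervals contained in $W$ are those of \cite{KM,Mu}. For finite $W$, the $m$-Cambrian lattices are among the examples of trim lattices in \cite{TW}, and unique increasing chains in their intervals are constructed in \cite{CFH}. Theorem~\ref{thm:artin} removes both restrictions. The argument in \cite{Mu} depends on semidistributivity, as does the equivalence of shellability and trimness that follows from \cite{TW,CS}. This property fails in $C_\gamma^+$, see Example~\ref{ex:affine}. We instead identify each lower interval with the lattice of closed sets of an explicit directed graph (Theorem~\ref{thm:closed}).

A second enlargement comes from representation theory. Let $\Lambda$ be the path algebra of an acyclic quiver, and let $W$ and $\gamma$ be the associated Coxeter group and Coxeter element. The $\gamma$-sortable elements correspond to the torsion-free classes with finitely many indecomposables \cite{AIRT,Th2}. Hence the dual of $C_\gamma$ is an order filter in the poset of support tilting modules, which is the interval $[\Lambda[1],\Lambda]$ of the silting poset $\silt\Lambda$. Outside Dynkin type, $C_\gamma$ accounts for only part of this interval. We treat the whole silting poset.

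\begin{theorem}\label{thm:silting}
Let $\Lambda$ be a piecewise hereditary algebra, for instance any finite-dimensional hereditary algebra. Each finite closed interval of $\silt\Lambda$ is a trim lattice. In particular, it is EL-shellable.
\end{theorem}

The closest earlier results concern the lattice of all torsion classes of an algebra whose indecomposables, or bricks, are directed \cite{IT,TW,AIMP}. Here the derived category may contain cycles, and the main point is that a finite interval never contains one. Neither hypothesis can be omitted, see Remark~\ref{rem:sharp}.

Finally, the topological theorem of \cite{KM} holds in both settings, and it holds for infinite intervals as well. A finite lattice is \emph{nuclear} if its greatest element is the join of its atoms.

\begin{theorem}\label{thm:topology}
\begin{enumerate}
\item[(i)] Let $u<v$ in $C_\gamma^+$. If $[u,v]$ is nuclear with $k$ atoms, then $(u,v)$ is homotopy equivalent to a $(k-2)$-sphere. Otherwise it is contractible.
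\item[(ii)] Let $\Lambda$ be any finite-dimensional algebra, and let $T_0<T_1$ in $\silt\Lambda$. If $T_0$ is the left mutation of $T_1$ at a sum of $k$ indecomposable summands, then the (possibly infinite) interval $(T_0,T_1)$ is homotopy equivalent to a $(k-2)$-sphere. Otherwise it is contractible.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} collects the background and a criterion for trimness. We verify this criterion for Artin monoids in Section~\ref{sec:artin} and for silting posets in Section~\ref{sec:silting}; these two sections are independent. Section~\ref{sec:appl} contains the proof of Theorem~\ref{thm:topology} and an example.

\section{Preliminaries}\label{sec:prelim}
We refer to \cite{BW} for poset topology and to \cite{BB} for Coxeter groups. We write $\NN=\{0,1,2,\ldots\}$.

\subsection{EL-Shellability and Trimness}
An \emph{EL-labeling} of a finite bounded poset is a labeling of its cover relations such that each closed interval has exactly one maximal chain with increasing labels, and this chain is lexicographically first. A poset with such a labeling is \emph{EL-shellable}. Topological statements about an open interval refer to its order complex, and the empty complex is the $(-1)$-sphere.

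An element $p$ of a lattice is \emph{left-modular} if $(y\vee p)\wedge z=y\vee(p\wedge z)$ for all $y<z$. Equivalently, no pair $y<z$ satisfies both $p\wedge y=p\wedge z$ and $p\vee y=p\vee z$ \cite[Theorem~1.4]{LS}. A finite lattice is \emph{trim} if it has a maximal chain $p_0\lessdot\cdots\lessdot p_\ell$ of left-modular elements, and exactly $\ell$ join-irreducible and $\ell$ meet-irreducible elements. Labeling $y\lessdot z$ by the least $i$ with $p_i\wedge z\not\leq y$ then gives an EL-labeling \cite{Liu,MT}.

\begin{theorem}[{\cite[Theorems~1 and~7]{Th}}]\label{thm:thomas}
Intervals of trim lattices are trim. The proper part of a trim lattice with $k\geq1$ atoms is homotopy equivalent to a $(k-2)$-sphere if the lattice is nuclear, and is contractible otherwise.
\end{theorem}

Let $G$ be a directed graph. For a set $Y$ of vertices, let $\lp Y$ consist of the vertices outside $Y$ from which no arrow leads to $Y$. The sets $\lp Y$ are called \emph{closed}. Intersections of closed sets are closed, so the closed sets form a lattice $L(G)$ under inclusion. We say that $G$ is \emph{overlapping} if for all closed sets $X\subsetneq X'$ there is some $b\in X'$ with $X\subseteq\lp\{b\}$. The next criterion is due to George Markowsky \cite{Ma} and to Thomas and Williams \cite{TW}. We include the short proof.

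\begin{proposition}\label{prop:criterion}
Let $G$ be an overlapping graph on $\{1,\ldots,\ell\}$ in which each arrow $c\to b$ satisfies $c>b$. Then $L(G)$ is trim, and $\lambda(X,X')=\min(X'\smallsetminus X)$ is an EL-labeling.
\end{proposition}
\begin{proof}
The sets $P_i=\{1,\ldots,i\}=\lp\{i+1,\ldots,\ell\}$ form a maximal chain of length $\ell$. So there are at least $\ell$ join-irreducibles and at least $\ell$ meet-irreducibles. There are no more, because each closed set is the join of the closures of its elements and an intersection of sets $\lp\{b\}$.

Let $X\subsetneq X'$ be closed, and choose $b\in X'$ with $X\subseteq\lp\{b\}$. If $b\leq i$, then $b$ lies in $P_i\cap X'$ but not in $P_i\cap X$. If $b>i$, then $P_i\vee X\subseteq\lp\{b\}$, so $b$ lies in $P_i\vee X'$ but not in $P_i\vee X$. Hence $P_i$ is left-modular. The labeling attached to this chain is $\lambda$.
\end{proof}

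\subsection{Coxeter Groups and Artin Monoids}
Let $(W,S)$ be a Coxeter system of rank $n$ with Coxeter matrix $(m_{s,t})$ and identity $\varepsilon$. Let $V$ be the real vector space with basis $\{\alpha_s\}_{s\in S}$, and write $[v]_s$ for the coefficient of $\alpha_s$ in $v$. Put $B(\alpha_s,\alpha_t)=-2\cos(\pi/m_{s,t})$. The group acts by $sv=v-B(\alpha_s,v)\alpha_s$. We write $\Phi$ for the root system, $\Phi^+$ for the positive roots, and $|\beta|$ for the positive root among $\pm\beta$. The set of right descents of $x\in W$ is $\Des(x)=\{t\in S\mid x\alpha_t<0\}$.

For $J\subseteq S$, let $W_J$ be the parabolic subgroup and $\Phi_J$ its root system, and put $\rs=S\smallsetminus\{s\}$. Each $x\in W$ factors as $x=x_Jr$, where $x_J\in W_J$, the lengths add, and $r^{-1}\alpha_u>0$ for all $u\in J$. The inversions of $x_J$ are the inversions of $x$ that lie in $\Phi_J$.

The \emph{Artin monoid} $M$ is generated by $S$ subject to the braid relations only. We call its elements \emph{braids}. It is cancellative \cite{BS}, has an additive length function $\ell$, and acts on $V$ through $W$. We write $x\leq y$ if $y\in xM$. Reduced words identify $W$, with its weak order, with an order ideal of $M$. All words for a given braid involve the same generators. Hence the submonoid $M_J$ generated by $J$ is the Artin monoid of $W_J$, and it is an order ideal.

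For $x=t_1\cdots t_\ell\in M$, let $N(x)$ be the multiset of the roots $|t_1\cdots t_{i-1}\alpha_{t_i}|$. Braid relations do not change it, and
\begin{equation}\label{eq:cocycle}
N(xy)=N(x)+|xN(y)|.
\end{equation}
Following \cite{STW}, we call the elements of $\Phi^+\times\NN$ \emph{colored roots}. The \emph{colored inversion set} $I(x)$ consists of the pairs $(\beta,k)$ such that $\beta$ has multiplicity greater than $k$ in $N(x)$. Thus $x\leq y$ implies $I(x)\subseteq I(y)$. For $s\in S$, define $\sigma_s(\alpha_s,k)=(\alpha_s,k+1)$, and $\sigma_s(\beta,k)=(s\beta,k)$ if $\beta\neq\alpha_s$. Then
\begin{equation}\label{eq:shift}
I(sx)=\{(\alpha_s,0)\}\sqcup\sigma_s\bigl(I(x)\bigr).
\end{equation}

\subsection{Sortable Braids}
We regard a Coxeter element as a word $\gamma=s_1\cdots s_n$, and write $\gamma|J$ for its subword on the letters in $J$. For $a\in\NN^S$, let $\mathbf{w}_\gamma(a)$ be the subword of $\gamma^\infty=\gamma\gamma\cdots$ that uses the first $a_t$ occurrences of each letter $t$. A braid is \emph{$\gamma$-sortable} if it is represented by such a word, which is then called its \emph{sorting word}. The \emph{Cambrian order} $C_\gamma^+$ is the set of $\gamma$-sortable braids, ordered by $\leq$. It depends only on the relative order in $\gamma$ of the non-commuting generators, and $C^+_\gamma\cap M_J=C^+_{\gamma|J}$. The Cambrian semilattice is $C_\gamma=C_\gamma^+\cap W$.

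From now on, $s$ denotes the first letter of $\gamma$, and $\gamma=s\gamma'$. If $a_s=0$, then $\mathbf{w}_\gamma(a)$ is a sorting word for $\gamma'$. Otherwise it consists of $s$ followed by a sorting word for $\gamma's$. This gives the Cambrian recursion
\begin{equation}\label{eq:recursion}
C^+_\gamma=C^+_{\gamma'}\sqcup sC^+_{\gamma's}.
\end{equation}
In particular, a sortable braid $x$ satisfies $s\leq x$ if and only if $(\alpha_s,0)\in I(x)$. The recursion also shows that the sorting word is unique.

Let $x\in C_\gamma$ have sorting word $\mathbf{w}_\gamma(a)$. For $t\in S$, let $p_t$ be the position of the first unused occurrence of $t$ in $\gamma^\infty$. The \emph{skip root} of $t$ is $\rho_t=\pi\alpha_t$, where $\pi$ is the product of the used letters before position $p_t$. We need two facts about $C_\gamma$.

\begin{theorem}[{\cite[Propositions~3.13, 5.1 and~5.2]{RS}}]\label{thm:RS}
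Let $x\in C_\gamma$.
\begin{enumerate}
\item[(i)] For every $J\subseteq S$, we have $x_J\in C_{\gamma|J}$.
\item[(ii)] The negative skip roots of $x$ are exactly the roots $x\alpha_r$ with $r\in\Des(x)$.
\end{enumerate}
\end{theorem}

The \emph{Euler form} $E_\gamma$ is the bilinear form for which $E_\gamma(\alpha_{s_i},\alpha_{s_j})$ equals $0$ if $i<j$, equals $1$ if $i=j$, and equals $B(\alpha_{s_i},\alpha_{s_j})$ if $i>j$. Its symmetrization $E_\gamma(v,v')+E_\gamma(v',v)$ is $B(v,v')$, and it restricts to $E_{\gamma|J}$ on the span of $\Phi_J$. Moreover,
\begin{equation}\label{eq:euler}
E_\gamma(\alpha_s,v)=[v]_s,\qquad E_\gamma(v,\alpha_s)=-[sv]_s,\qquad E_{\gamma's}(v,v')=E_\gamma(sv,sv').
\end{equation}
The first two identities follow from the definition. Both sides of the third are equal to $E_\gamma(v,v')+[v]_sB(\alpha_s,v')-[v']_sB(\alpha_s,v)$; see also \cite[Section~3]{RS}.

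\subsection{Silting Posets}
Let $\Lambda$ be a finite-dimensional algebra over a field, and let $\mathcal{D}=D^b(\md\Lambda)$. For a class $\mathcal{X}$ of objects, put $\mathcal{X}^\perp=\{Z\mid\Hom(\mathcal{X},Z)=0\}$. A perfect complex $T$ is \emph{silting} if $\Hom(T,T[i])=0$ for $i>0$ and $T$ generates the perfect complexes as a thick subcategory. Its \emph{aisle} is
\[
U=\{X\in\mathcal{D}\mid\Hom(T,X[i])=0\text{ for all }i>0\}.
\]
The poset $\silt\Lambda$ consists of the basic silting objects, ordered by inclusion of aisles \cite{AI}. We identify its elements with their aisles.

By \cite{KY}, $U$ is the aisle of a bounded $t$-structure. In particular, $U$ is closed under $[1]$, extensions and summands, and every $X$ has a \emph{truncation triangle}
\[
X'\to X\to X''\to X'[1],\qquad X'\in U,\quad X''\in U^\perp.
\]
The functor $\Hom(T,-)$ is an equivalence from the \emph{heart} $U\cap U[1]^\perp$ to $\md\End(T)$. So the simple objects of the heart correspond to the indecomposable summands of $T$.

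Let $K$ be a set of simple objects of the heart, and let $T_K$ be the corresponding summand of $T$. The left mutation of $T$ at $T_K$ is silting \cite[Theorem~2.31]{AI}. By the mutation triangle, its aisle consists of those $Y\in U$ for which every map $T_K\to Y$ factors through a sum of the other summands of $T$. This aisle is therefore
\[
\mu_K(U)=\{Y\in U\mid\Hom(Y,P)=0\text{ for all }P\in K\}.
\]
A simple object of the heart lies in $\mu_K(U)$ if and only if it is not in $K$.

The algebra $\Lambda$ is \emph{piecewise hereditary} if $\mathcal{D}\simeq D^b(\mathcal{A})$ for a hereditary abelian category $\mathcal{A}$. Every indecomposable object then has the form $A[d]$ with $A\in\mathcal{A}$, and we call $d$ its \emph{degree}. There are no nonzero maps from a higher to a lower degree. We use the following lemma of Dieter Happel and Claus Michael Ringel \cite[Lemma~4.1]{HR}, which holds in every hereditary abelian category. If $A,A'\in\mathcal{A}$ are indecomposable and $\Ext^1(A',A)=0$, then each nonzero map $A\to A'$ is a monomorphism or an epimorphism.

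\section{Trimness of the Closed Intervals in $C_\gamma^+$}\label{sec:artin}
We define a graph on the colored roots, show that sortable braids restrict to parabolic submonoids, and combine the two to prove Theorem~\ref{thm:artin}.

\subsection{The Graph}
Let $\Gamma_\gamma$ be the directed graph on $\Phi^+\times\NN$ that has an arrow $(\beta,k)\to(\beta',k')$ between distinct vertices whenever
\[
k>k'\text{ and }E_\gamma(\beta',\beta)\neq0,\qquad\text{or}\qquad k=k'\text{ and }E_\gamma(\beta',\beta)>0.
\]
The subgraph induced on $\Phi_J^+\times\NN$ is $\Gamma_{\gamma|J}$. Put $b_0=(\alpha_s,0)$.

\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item[(i)] No arrow starts at $b_0$. A vertex $(\beta,k)\neq b_0$ has an arrow to $b_0$ if and only if $\beta\notin\Phi_{\rs}$.
\item[(ii)] The map $\sigma_s$ is an isomorphism from $\Gamma_{\gamma's}$ onto $\Gamma_\gamma\smallsetminus\{b_0\}$.
\end{enumerate}
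\end{lemma}
\begin{proof}
Let $\beta\neq\alpha_s$ be a positive root. By \eqref{eq:euler},
\[
e=E_\gamma(\alpha_s,\beta)=[\beta]_s\geq0,\qquad e'=E_\gamma(\beta,\alpha_s)=-[s\beta]_s\leq0.
\]
Together with $E_\gamma(\alpha_s,\alpha_s)=1$, this proves (i).

For (ii), the last identity in \eqref{eq:euler} settles the pairs of vertices in which neither root or both roots equal $\alpha_s$. It remains to compare the vertices $(s\beta,j)$ and $(\alpha_s,k)$ of $\Gamma_{\gamma's}$ with their images $(\beta,j)$ and $(\alpha_s,k+1)$. We have $E_{\gamma's}(\alpha_s,s\beta)=-e$ and $E_{\gamma's}(s\beta,\alpha_s)=-e'$. Hence, in both graphs, there is an arrow from the first vertex to the second exactly if $j>k$ and $e\neq0$. In both graphs, there is an arrow in the opposite direction exactly if $j\leq k$ and $e'\neq0$.
\end{proof}

\subsection{Properties of Sortable Braids}
For finite $W$, the three lemmas below have counterparts in \cite[Chapter~6]{STW}, where sortable braids are characterized by their Garside factors. We follow that idea.

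\begin{lemma}\label{lem:factor}
For each $x\in C_\gamma$ there is an ordering $\delta(x)$ of $\Des(x)$ with the following properties.
\begin{enumerate}
\item[(i)] If $t,t'\in\Des(x)$ do not commute, then $t$ precedes $t'$ in $\delta(x)$ if and only if $E_\gamma(x\alpha_t,x\alpha_{t'})=0$.
\item[(ii)] We have $xz\in C_\gamma^+$ for all $z\in C^+_{\delta(x)}$.
\end{enumerate}
Moreover, each $y\in C_\gamma^+\smallsetminus\{\varepsilon\}$ has the form $xz$ with $x\in C_\gamma\smallsetminus\{\varepsilon\}$ and $z\in C^+_{\delta(x)}$.
\end{lemma}
\begin{proof}
Let $\mathbf{w}_\gamma(a)$ be the sorting word of $x$, and suppose that $\rho_t<0$. Write $x=\pi q$, where $q=r_1\cdots r_j$ is the part of the word after position $p_t$. Then $q\in W_{\rs[t]}$, that is, no $r_i$ equals $t$. By Theorem~\ref{thm:RS}(ii), we have $\pi\alpha_t=x\alpha_r$ for some $r\in\Des(x)$, so $\alpha_t=q\alpha_r$. Since $q$ does not change the coefficient of $\alpha_t$, it follows that $r=t$. Consequently,
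\[
0=q\alpha_t-\alpha_t=-\sum_{i=1}^jB(\alpha_{r_i},\alpha_t)\,r_1\cdots r_{i-1}\alpha_{r_i}.
\]
This is a nonnegative combination of positive roots, so every $B(\alpha_{r_i},\alpha_t)$ vanishes. Using Theorem~\ref{thm:RS}(ii) once more, we obtain:
\begin{itemize}
\item[($*$)] We have $\Des(x)=\{t\mid\rho_t<0\}$. For $t\in\Des(x)$, we have $\rho_t=x\alpha_t$, and each letter of $x$ after position $p_t$ commutes with $t$.
\end{itemize}
Let $\delta(x)$ list $\Des(x)$ by increasing position $p_t$.

(i) We claim that $E_\gamma(\rho_t,\rho_{t'})=0$ whenever $p_t<p_{t'}$, and use induction on rank and length. If $a_s=0$, then $p_s=1$ and $\rho_s=\alpha_s$. The other skip roots are those of $x$ with respect to $\gamma'$, and they lie in $\Phi_{\rs}$. If $a_s>0$, then the skip roots are the images under $s$ of those of $s^{-1}x$ with respect to $\gamma's$, in the same order. In both cases the claim follows from \eqref{eq:euler}. For non-commuting $t,t'\in\Des(x)$ with $p_t<p_{t'}$, it also gives $E_\gamma(\rho_{t'},\rho_t)=B(\alpha_t,\alpha_{t'})\neq0$.

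(ii) Let $a'\in\NN^{\Des(x)}$. The word $\mathbf{w}_\gamma(a+a')$ consists of the letters of $x$ and of additional letters $t$ in positions $p_t,p_t+n,\ldots$. By ($*$), the additional letters can be moved to the end. Suppose that $t,t'\in\Des(x)$ do not commute and that $p_t<p_{t'}$. The first $t'$ after position $p_t$ is unused in $x$, again by ($*$), so $p_{t'}<p_t+n$. Thus the additional copies of $t$ and $t'$ occur in the same relative order as in $\mathbf{w}_{\delta(x)}(a')$. Therefore
\begin{equation}\label{eq:concat}
\mathbf{w}_\gamma(a+a')=\mathbf{w}_\gamma(a)\,\mathbf{w}_{\delta(x)}(a')\quad\text{in }M.
\end{equation}

Finally, read the sorting word $\mathbf{w}_\gamma(a'')$ of $y\neq\varepsilon$ from left to right. Keep a letter if all earlier copies of it were kept and the word of kept letters stays reduced. The result is a nonempty reduced word $\mathbf{w}_\gamma(a)$, which represents some $x\in C_\gamma$. If $a_t<a''_t$, then the letter in position $p_t$ was rejected because $\rho_t<0$. So $a''-a$ is supported on $\Des(x)$, and \eqref{eq:concat} applies.
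\end{proof}

\begin{lemma}\label{lem:restrict}
For $y\in C_\gamma^+$ and $J\subseteq S$, there is some $y_J\in C^+_{\gamma|J}$ such that $y_J\leq y$ and $I(y_J)=I(y)\cap(\Phi_J^+\times\NN)$.
\end{lemma}
\begin{proof}
We use induction on $\ell(y)$, for all Coxeter systems at once. The case $y=\varepsilon$ is clear. Otherwise write $y=xz$ as in Lemma~\ref{lem:factor}, and put
\[
D=\Des(x),\qquad D'=\{t\in D\mid x\alpha_t\in\Phi_J\}.
\]
All roots $x\alpha_t$ with $t\in D$ are negative, so no cancellation occurs in their positive combinations. Hence a root $\beta\in\Phi_D$ satisfies $x\beta\in\Phi_J$ if and only if $\beta\in\Phi_{D'}$. By induction, there is a divisor $z'\leq z$ in $C^+_{\delta(x)|D'}$ such that $N(z')$ is the part of $N(z)$ in $\Phi_{D'}$. By \eqref{eq:cocycle}, the part of $N(y)$ in $\Phi_J$ is
\begin{equation}\label{eq:part}
N(x_J)+|xN(z')|.
\end{equation}

Write $x=x_Jr$, and let $t\in D'$. Then $r\alpha_t\in\Phi_J$. The element $r^{-1}$ sends the simple roots of $\Phi_J$ to positive roots, and it sends $r\alpha_t$ to a simple root. It follows that $r\alpha_t=\alpha_{t^*}$ for some $t^*\in J$. The words $t^*r$ and $rt$ are reduced and equal in $W$, so $t^*r=rt$ in $M$. The map $t\mapsto t^*$ preserves $B$, and hence the Coxeter matrix. It therefore extends to a homomorphism $g\mapsto g^*$ from $M_{D'}$ to $M_J$, which satisfies
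\[
g^*r=rg,\qquad N(g^*)=rN(g).
\]
We define $y_J=x_J(z')^*$. Then $y_Jr=xz'\leq y$, and $N(y_J)$ is given by \eqref{eq:part}.

It remains to show that $y_J$ is sortable. By Theorem~\ref{thm:RS}(i), we have $x_J\in C_{\gamma|J}$. For $t\in D'$, the root $x_J\alpha_{t^*}=x\alpha_t$ is negative, so $t^*\in\Des(x_J)$. By Lemma~\ref{lem:factor}(i), non-commuting $t,u\in D'$ occur in $\delta(x)$ in the same order as $t^*,u^*$ occur in $\delta(x_J)$. Hence $(z')^*\in C^+_{\delta(x_J)}$, and Lemma~\ref{lem:factor}(ii) gives $y_J\in C^+_{\gamma|J}$.
\end{proof}

\begin{lemma}\label{lem:order}
For $x,y\in C_\gamma^+$, we have $x\leq y$ if and only if $I(x)\subseteq I(y)$.
\end{lemma}
\begin{proof}
Suppose that $I(x)\subseteq I(y)$, and use induction on the rank and on $\ell(x)$. If $s\leq x$, then $b_0\in I(y)$, so $s\leq y$. We cancel $s$ by means of \eqref{eq:shift} and \eqref{eq:recursion}, and apply induction on length. If $s\not\leq x$, then $x\in C^+_{\gamma'}$, and $I(x)\subseteq I(y_{\rs})$ by Lemma~\ref{lem:restrict}. Induction on rank gives $x\leq y_{\rs}\leq y$. The converse holds for all braids.
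\end{proof}

\subsection{Proof of Theorem~\ref{thm:artin}}
For $w\in C_\gamma^+$, let $G_\gamma(w)$ be the subgraph of $\Gamma_\gamma$ induced on $I(w)$. Each letter of the sorting word of $w$ contributes one colored root, and we number the vertices by $1,\ldots,\ell(w)$ in this order. We prove the following more precise statement.

\begin{theorem}\label{thm:closed}
Let $w\in C_\gamma^+$. Each arrow $c\to b$ of $G_\gamma(w)$ satisfies $c>b$, the graph $G_\gamma(w)$ is overlapping, and $x\mapsto I(x)$ is an isomorphism from the interval $[\varepsilon,w]$ of $C_\gamma^+$ onto $L\bigl(G_\gamma(w)\bigr)$.
\end{theorem}
\begin{proof}
We use induction on rank and length, the case $w=\varepsilon$ being trivial. If $s\not\leq w$, then $w\in C^+_{\gamma'}$, and we are done by induction on rank. So let $w=sw'$, and write $G=G_\gamma(w)$. The first vertex of $G$ is $b_0$. By Lemma~\ref{lem:graph}, no arrow starts at $b_0$, and $\sigma_s$ identifies $G_{\gamma's}(w')$ with $G\smallsetminus\{b_0\}$. This proves the claim about arrows. By Lemmas~\ref{lem:graph} and~\ref{lem:restrict}, the set
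\[
K=\lp\{b_0\}=I(w_{\rs})
\]
induces the graph $G_{\gamma'}(w_{\rs})$.

In view of Lemma~\ref{lem:order}, the isomorphism follows once we show that the closed sets are exactly the sets $I(x)$ with $x\in[\varepsilon,w]$. A closed set $\lp Y$ contains $b_0$ if and only if $b_0\notin Y$, and we distinguish these two cases.

(1) The closed sets containing $b_0$ are obtained by adding $b_0$ to the closed sets of $G\smallsetminus\{b_0\}$. By induction on length and \eqref{eq:shift}, they are the sets $I(x)$ with $x\in[s,w]$.

(2) Let $b_0\in Y$. By (1), we have $\lp(Y\smallsetminus\{b_0\})=I(x)$ for some $x\in[s,w]$. Hence
\[
\lp Y=K\cap I(x)=I(x_{\rs}),
\]
where $x_{\rs}$ is sortable and $x_{\rs}\leq x\leq w$. Conversely, let $x\in[\varepsilon,w]$ with $s\not\leq x$. Then $I(x)\subseteq K$, so $x\leq w_{\rs}$ by Lemma~\ref{lem:order}. By induction on rank, $I(x)$ is closed in the graph induced on $K$. Thus $I(x)=K\cap\lp Y=\lp(Y\cup\{b_0\})$ for some $Y\subseteq K$, so $I(x)$ is closed in $G$.

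Finally, let $X\subsetneq X'$ be closed sets of $G$. If both contain $b_0$, then induction on length provides a vertex $b\in X'$ with $X\subseteq\lp\{b\}$. If neither does, then both are closed in the graph induced on $K$ by (2), and induction on rank provides such a vertex. If only $X'$ contains $b_0$, then $X\subseteq K$, and we take $b=b_0$. Hence $G$ is overlapping.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:artin}]
By Theorem~\ref{thm:closed} and Proposition~\ref{prop:criterion}, the interval $[\varepsilon,v]$ is trim for each $v\in C_\gamma^+$. By Theorem~\ref{thm:thomas}, so is each interval $[u,v]$.
\end{proof}

\begin{remark}
The proof gives an explicit EL-labeling of $[u,v]$. The label of $x\lessdot y$ is the first letter of the sorting word of $v$ whose colored root lies in $I(y)\smallsetminus I(x)$.
\end{remark}

\section{Trimness of the Finite Intervals in $\silt\Lambda$}\label{sec:silting}
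For $U_0\subseteq U_1$ in $\silt\Lambda$, let $\mathcal{E}(U_0,U_1)$ be the set of isomorphism classes of indecomposable objects in $U_1\cap U_0^\perp$. We will repeatedly use the following observation.
\begin{itemize}
\item[($\dagger$)] Let $X\in U_1$, and let $X'\to X\to X''$ be its truncation triangle for $U_0$. Then $X''$ is an extension of $X'[1]$ by $X$. Hence all its indecomposable summands lie in $\mathcal{E}(U_0,U_1)$.
\end{itemize}
In particular, $\mathcal{E}(U_0,U_1)$ is empty only if $U_0=U_1$.

\subsection{Properties of the Aisles}
The first lemma holds for every finite-dimensional algebra.

\begin{lemma}\label{lem:simple}
Let $U\in\silt\Lambda$, and let $\mathcal{X}\subseteq U$ be closed under $[1]$. If $\mathcal{X}^\perp\neq U^\perp$, then some simple object of the heart of $U$ lies in $\mathcal{X}^\perp$.
\end{lemma}
\begin{proof}
Take $Z\in\mathcal{X}^\perp\smallsetminus U^\perp$. As the $t$-structure is bounded, there is a largest $i\geq0$ with $\Hom(U[i],Z)\neq0$. Replacing $Z$ by $Z[-i]$, which also lies in $\mathcal{X}^\perp$, we may assume that $i=0$. The truncation $Z'\in U$ of $Z$ is then a nonzero object of the heart, and $\Hom(Y,Z')=\Hom(Y,Z)$ for $Y\in U$. Let $P$ be a simple subobject of $Z'$. For $Y\in U$, the map $\Hom(Y,P)\to\Hom(Y,Z')$ is injective, because $\Hom(Y,(Z'/P)[-1])=0$. Hence $P\in\mathcal{X}^\perp$.
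\end{proof}

The next lemma is the only place where heredity enters. It produces an object that behaves like a simple projective module.

\begin{lemma}\label{lem:source}
Let $\Lambda$ be piecewise hereditary, let $U_0\subsetneq U_1$ in $\silt\Lambda$, and put $\mathcal{E}=\mathcal{E}(U_0,U_1)$. There is some $P\in\mathcal{E}$ that is simple in the heart of $U_1$ and satisfies $\Hom(Y[i],P)=0$ for all $Y\in\mathcal{E}\smallsetminus\{P\}$ and all $i\geq0$.
\end{lemma}
\begin{proof}
Let $T$ be the silting object with aisle $U_1$. Each nonzero object of $U_1$ receives a nonzero map from some $T[i]$ with $i\geq0$. So the degrees occurring in $\mathcal{E}$ have a minimum $d$. Let $\mathcal{E}_d$ be the set of objects of degree $d$ in $\mathcal{E}$. These objects receive no nonzero maps from $U_0[1]$ or from $\mathcal{E}[1]$. By ($\dagger$), they lie in $U_1[1]^\perp$, and hence in the heart of $U_1$.

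Let $T'\to T\to T''$ be the truncation triangle for $U_0$. For $Y\in\mathcal{E}$, the outer terms of the exact sequence
\[
\Hom(T'[1],Y[1])\to\Hom(T'',Y[1])\to\Hom(T,Y[1])
\]
vanish. Therefore the sum $R$ of the summands of $T''$ of degree $d$ satisfies $\Hom(R,R[1])=0$.

Let $f\colon Y\to Z$ be a nonzero map with $Y,Z\in\mathcal{E}_d$. Since $\Hom(T,-)$ is faithful on the heart, there is a map $g\colon T\to Y$ with $fg\neq0$. This map factors through $T''$, because $\Hom(T',Y)=0$. The summands of $T''$ of degree greater than $d$ map to zero in $Y$. We conclude:
\begin{itemize}
\item[($\ddagger$)] There is an indecomposable summand $R'$ of $R$ and a map $R'\to Y$ whose composition with $f$ is nonzero.
\end{itemize}
Taking for $f$ an identity map shows that $R\neq0$.

As in \cite[Corollary~4.2]{HR}, there is no cycle of nonzero non-isomorphisms between indecomposable summands of $R$. Indeed, by the lemma of Happel and Ringel, each map in such a cycle is a proper monomorphism or a proper epimorphism in $\mathcal{A}[d]$. If both kinds occur, then somewhere an epimorphism is followed by a monomorphism. Their composition is nonzero and of neither kind, which contradicts the same lemma. If only one kind occurs, then the composition around the cycle is neither nilpotent nor invertible. This is impossible in a finite-dimensional local algebra.

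Hence $R$ has an indecomposable summand $P$ such that each nonzero map from an indecomposable summand of $R$ to $P$ is an isomorphism. By ($\ddagger$), each nonzero map $Y\to P$ with $Y\in\mathcal{E}_d$ splits, so that $Y=P$. If $Y\in\mathcal{E}$ has larger degree, or if $i>0$, then $\Hom(Y[i],P)=0$ for degree reasons.

Finally, let $P'$ be a simple subobject of $P$ in the heart of $U_1$. For $Y\in U_0$, the space $\Hom(Y,P')$ embeds in $\Hom(Y,P)=0$. So $P'\in\mathcal{E}$, and since $\Hom(P',P)\neq0$, we get $P'=P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:silting}}
Let $[U_0,U_1]$ be a finite interval, and put $\mathcal{E}=\mathcal{E}(U_0,U_1)$. Let $G$ be the graph on $\mathcal{E}$ with an arrow $Y\to Z$ whenever $Y\neq Z$ and $\Hom(Y[i],Z)\neq0$ for some $i\geq0$. As with Theorem~\ref{thm:closed}, we prove a more precise statement, and Theorem~\ref{thm:silting} then follows from Proposition~\ref{prop:criterion}.

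\begin{theorem}
Let $\Lambda$ be piecewise hereditary, and let $[U_0,U_1]$ be finite. Then $G$ is finite, acyclic and overlapping, and $U\mapsto U\cap\mathcal{E}$ is an isomorphism from $[U_0,U_1]$ onto $L(G)$.
\end{theorem}
\begin{proof}
Suppose that $U_0\neq U_1$, and let $P$ be as in Lemma~\ref{lem:source}. No arrow ends at $P$. The aisle $U_1'=\mu_{\{P\}}(U_1)$ satisfies $U_0\subseteq U_1'\subsetneq U_1$ and $\mathcal{E}(U_0,U_1')=\mathcal{E}\smallsetminus\{P\}$. By induction on the cardinality of the interval, $G$ is finite and acyclic.

Let $U\in[U_0,U_1]$. We claim that $U\cap\mathcal{E}=\lp(U^\perp\cap\mathcal{E})$, where the left superscript refers to $G$. The inclusion from left to right holds because $U$ is closed under $[1]$. If $Y\in\mathcal{E}$ is not in $U$, then its truncation triangle for $U$ gives a nonzero map $Y\to Y''$. By ($\dagger$), the summands of $Y''$ lie in $\mathcal{E}(U,U_1)=U^\perp\cap\mathcal{E}$. This proves the claim, so $U\cap\mathcal{E}$ is closed.

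Conversely, let $\mathcal{Y}\subseteq\mathcal{E}$, and put
\[
\mathcal{X}=\{X\in U_1\mid\Hom(X[i],Z)=0\text{ for all }Z\in\mathcal{Y}\text{ and }i\geq0\}.
\]
This class contains $U_0$, is closed under $[1]$, and satisfies $\mathcal{X}\cap\mathcal{E}=\lp\mathcal{Y}$. Choose a minimal $U\in[U_0,U_1]$ containing $\mathcal{X}$. If $\mathcal{X}^\perp\neq U^\perp$, then Lemma~\ref{lem:simple} gives a simple object $P$ with $\mathcal{X}\subseteq\mu_{\{P\}}(U)\subsetneq U$, contrary to minimality. Hence $\mathcal{Y}\subseteq\mathcal{X}^\perp=U^\perp$, which implies $U=\mathcal{X}$. So every closed set has the form $U\cap\mathcal{E}$.

By ($\dagger$), each object of $U$ is an extension of a sum of objects of $U\cap\mathcal{E}$ by an object of $U_0$. Thus $U\cap\mathcal{E}\subseteq U'\cap\mathcal{E}$ implies $U\subseteq U'$, and our map is an isomorphism.

Finally, if $U\subsetneq U'$ in $[U_0,U_1]$, then any $Z\in\mathcal{E}(U,U')$ lies in $U'\cap\mathcal{E}$ and satisfies $U\cap\mathcal{E}\subseteq\lp\{Z\}$. Hence $G$ is overlapping.
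\end{proof}

\begin{remark}\label{rem:sharp}
For the path algebra of a connected acyclic quiver that has at least three vertices and is not Dynkin, the infinite interval $[\Lambda[1],\Lambda]$ is not a lattice \cite{IRTT}. For the preprojective algebra of type $A_2$, this interval is the weak order on $\mathfrak{S}_3$ \cite{Mi}, which is not shellable. So neither hypothesis of Theorem~\ref{thm:silting} can be omitted.

On the other hand, hereditary algebras give rise only to crystallographic Coxeter groups. For the remaining groups we have Theorem~\ref{thm:artin}, but we do not prove an analogue of Theorem~\ref{thm:silting}.
\end{remark}

\section{Applications}\label{sec:appl}
We now determine the homotopy types of the open intervals. The proof of the second part adapts the argument of Anders Bj\"orner for the weak order \cite{Bj}.

\begin{proof}[Proof of Theorem~\ref{thm:topology}]
Part (i) follows from Theorems~\ref{thm:artin} and~\ref{thm:thomas}.

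For (ii), let $U_0\subsetneq U_1$ be the two aisles. For $U\subsetneq U_1$ in $\silt\Lambda$, let $K(U)$ be the set of simple objects of the heart of $U_1$ that lie in $U^\perp$. It is nonempty by Lemma~\ref{lem:simple}. A set $K$ of simple objects satisfies $U\subseteq\mu_K(U_1)$ if and only if $K\subseteq K(U)$.

Let $\mathcal{P}$ be the poset of nonempty subsets $K\subseteq K(U_0)$ with $\mu_K(U_1)\neq U_0$. Then $K\mapsto\mu_K(U_1)$ is an order-reversing map from $\mathcal{P}$ to $(U_0,U_1)$. For $U\in(U_0,U_1)$, the fiber $\{K\in\mathcal{P}\mid U\subseteq\mu_K(U_1)\}$ has the greatest element $K(U)$, so it is contractible. By Quillen's fiber lemma \cite[Proposition~1.6]{Qu}, which holds for infinite posets, the map is a homotopy equivalence.

The aisle $\mu_K(U_1)$ decreases strictly as $K$ increases. Hence $\mu_K(U_1)=U_0$ is possible only for $K=K(U_0)$. If this equality holds, then $\mathcal{P}$ is the face poset of the boundary of a simplex with $|K(U_0)|$ vertices. Otherwise it is the face poset of the full simplex.
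\end{proof}

In particular, the M\"obius function takes only the values $0$ and $\pm1$ on $C_\gamma^+$, and on the finite intervals of $\silt\Lambda$. We close with an interval that is covered by neither \cite{KM,Mu} nor \cite{STW}.

\begin{example}\label{ex:affine}
Let $W$ be of type $\tilde A_2$, let $\gamma=s_1s_2s_3$, and let $w=s_1s_2s_3\vert s_1s_3\vert s_1$. In the basis of simple roots, the vertices $1,\ldots,5$ of $G_\gamma(w)$ are
\[
(1,0,0),\quad(1,1,0),\quad(2,1,1),\quad(2,2,1),\quad(0,1,0),
\]
all with color $0$. Vertex $6$ is the root $(2,1,1)$ with color $1$. The arrows are
\[
2,3,4,6\to1,\qquad3,4,5,6\to2,\qquad4,6\to3,\qquad5\to4,\qquad6\to5.
\]
There are ten closed sets, namely
\[
\varnothing,\ 1,\ 5,\ 12,\ 123,\ 125,\ 1234,\ 1236,\ 12345,\ 123456.
\]
So $[\varepsilon,w]$ is a trim lattice of length $6$ with ten elements. The set $125$ meets both $1234$ and $1236$ in $12$, but it lies below their join. Hence this lattice is not semidistributive.
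\end{example}

\end{document}
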